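\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fc}{\mathsf{FC}}
\newcommand{\fcreg}{\mathsf{FC}[\mathsf{REG}]}
\newcommand{\facts}{\mathsf{Facs}}
\newcommand{\regin}{\mathbin{\dot{\in}}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Generalized Core Spanner Inexpressibility via Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson and Freydenberger proved that reversal, permutation, shuffle and
five other kinds of word relations are not definable in $\fcreg$, the logic
of generalized core spanners. We give a short proof of their theorem from
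the definitions. If the two parts of a word can share only finitely many
factors, then every formula is a finite union of rectangles, and the
pigeonhole principle does the rest. The same argument proves their Fooling
Lemma, and determines exactly which morphisms are definable.
\end{abstract}

\section{Introduction}
A standard way to prove a lower bound is to cut the input in two and show
that little information crosses the cut. In this paper, we apply this idea
directly to formulas of $\fcreg$, and obtain a simple proof of the
inexpressibility theorem of Thompson and Freydenberger~\cite{TF}.

\paragraph{Document Spanners.}
Spanners~\cite{FKRV} extract tables of intervals from a text and process
them with relational algebra. The \emph{generalized core spanners} may use
union, projection, join, difference, and a test for equality of factors.
A word relation is \emph{selectable} if adding a test for it does not
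increase their power. By Freydenberger and Peterfreund~\cite{FP}, a relation
is selectable if and only if it is definable in $\fcreg$, which is
first-order logic over the factors of a word, with concatenation and regular
constraints. The logic without the constraints is called $\fc$.

\paragraph{Rectangles and FC.}
To evaluate a formula on a word $uv$, we write the value of each variable as
a factor of $u$ followed by a factor of $v$. A \emph{rectangle} is the
conjunction of a condition on the left pieces and a condition on the right
pieces. To verify a regular constraint, the two sides need only agree on a
state of an automaton. To verify a concatenation, they need only agree on
two common factors. Hence, if there are finitely many common factors, every
atom is a finite union of rectangles. Connectives and quantifiers preserve
this property.

\paragraph{Related Work.}
Freydenberger~\cite{Fre} proved that several of the relations we consider
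are not selectable in the absence of difference. With difference,
Peterfreund, ten Cate, Fagin, and Kimelfeld~\cite{PCFK} showed that the
expressible unary languages are semi-linear. Freydenberger and
Peterfreund~\cite{FP} excluded $\ta^n\tb^n$ and length equality, by passing
to a logic on positions and applying the Feferman--Vaught theorem. This
already settles addition and multiplication of lengths. Their argument is
for two parts that have no letter in common.

The closest work is~\cite{TF}, which proves Theorem~\ref{thm:main} with
Ehrenfeucht--Fra\"{\i}ss\'e games. We take from its Pseudo-Congruence Lemma
the idea of bounding the common factors of the two parts, and the
observation that two ways of splitting a word differ by such a factor. Our
witnesses $\ta^n\tb^n(\ta\tb)^n$ and
$(\mathtt{abaabb})^n(\mathtt{bbaaba})^n$ also occur there. Our induction
follows the classical decomposition of formulas over products, as in
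Feferman and Vaught~\cite{FV}, and the pigeonhole step is the fooling set
method from communication complexity~\cite{KN}.

\paragraph{Comparison with the Game Proof.}
The proof in~\cite{TF} obtains indistinguishable unary words from
semi-linearity. It transfers them to other words through two strategy
compositions, the Primitive Power Lemma and the Pseudo-Congruence Lemma,
each of which takes a long case analysis. It then eliminates regular
constraints using the structure of bounded regular languages. We replace all
of these steps with one induction. The saving arises because the sides of a
rectangle may be \emph{arbitrary} sets. We never have to express them in the
logic, count rounds, or find out what a formula can say about one part alone.

\paragraph{Structure of the Paper.}
Sections~\ref{sec:prelim} and~\ref{sec:rect} contain the definitions.
In Section~\ref{sec:inexp}, we prove the \emph{Rectangle Lemma}, and deduce
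the \emph{Swap Lemma} and the \emph{Fooling Lemma}.
Section~\ref{sec:spanners} derives the main theorem from the Swap Lemma.
The proof of that theorem uses neither the Fooling Lemma nor any cited result.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a finite alphabet with at least two letters, let $\ta,\tb$
denote distinct letters, and let $\Xi$ be an infinite set of variables.
We write $\varepsilon$ for the empty word, $|w|_\ta$ for the number of
occurrences of $\ta$ in $w$, and $\facts(w)$ for the set of factors of $w$.
For a language $L$, let $\facts(L):=\bigcup_{w\in L}\facts(w)$.

\paragraph{The logic FC[REG].}
The atoms of $\fcreg$ are $(x\doteq y\cdot z)$ and $(x\regin\gamma)$, where
$x,y,z\in\Xi$ and $\gamma$ is a regular expression. Formulas are built from
atoms with $\neg$, $\lor$ and $\exists$; the symbols $\land$ and $\forall$
are abbreviations. For a word $w$ and an assignment
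$\sigma\colon\Xi\to\Sigma^*$, we define
\begin{itemize}
\item $(w,\sigma)\models(x\doteq y\cdot z)$ if
  $\sigma(x)=\sigma(y)\sigma(z)$,
\item $(w,\sigma)\models(x\regin\gamma)$ if $\sigma(x)$ is in the language
  of $\gamma$, and
\item $(w,\sigma)\models\exists x\colon\psi$ if
  $(w,\sigma[x\mapsto s])\models\psi$ for some $s\in\facts(w)$.
\end{itemize}
The connectives have their usual meaning. If all values of $\sigma$ are
factors of $w$, this is the semantics of~\cite{TF}. Allowing other values is
only a convenience for our induction. A sentence $\varphi$ defines the
language $\mathcal L(\varphi)$ of the words that satisfy it.

In~\cite{TF}, a concatenation atom may also contain constants
$c\in\Sigma\cup\{\varepsilon\}$, and is false if $c\notin\facts(w)$. This
adds nothing: such an atom $\theta(c)$ is equivalent to
$\exists z\colon((z\regin c)\land\theta(z))$, where $z$ is fresh.

\begin{definition}
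A formula $\varphi(x_1,\dots,x_k)$ \emph{defines} a relation
$R\subseteq(\Sigma^*)^k$ if, for all $w\in\Sigma^*$ and all
$\sigma\colon\Xi\to\facts(w)$, we have $(w,\sigma)\models\varphi$ if and
only if $(\sigma(x_1),\dots,\sigma(x_k))\in R$.
\end{definition}

\section{Rectangles for FC}\label{sec:rect}
We first describe how to cut a word together with an assignment.

\begin{definition}
Fix $U,V\subseteq\Sigma^*$. A \emph{left half} is a pair $(u,\alpha)$ with
$u\in U$ and $\alpha\colon\Xi\to\facts(u)$. A \emph{right half} is a pair
$(v,\beta)$ with $v\in V$ and $\beta\colon\Xi\to\facts(v)$. Let $A$ and $B$
be the sets of left and right halves. For a formula $\varphi$, let
\[
S_\varphi:=\bigl\{\bigl((u,\alpha),(v,\beta)\bigr)\in A\times B
   \bigm| (uv,\alpha\beta)\models\varphi\bigr\},
\]
where $\alpha\beta$ is the assignment $x\mapsto\alpha(x)\beta(x)$.
A \emph{rectangle} is a set $A'\times B'$ with $A'\subseteq A$ and
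$B'\subseteq B$.
\end{definition}

The intersection of two rectangles is a rectangle, and the complement of a
rectangle is a union of two rectangles. Hence, finite unions of rectangles
are closed under Boolean operations.

\begin{definition}
Two languages $U$ and $V$ have \emph{finite overlap} if
$\facts(U)\cap\facts(V)$ is finite.
\end{definition}

For example, $\ta^*\tb^*$ and $(\ta\tb)^*$ share only the factors
$\varepsilon$, $\ta$, $\tb$ and $\ta\tb$. The following test provides the
other examples that the main theorem needs.

\begin{lemma}\label{lem:test}
Let $w\in\Sigma^+$ and $L\subseteq\Sigma^*$. If some factor of a power of
$w$ is not in $\facts(L)$, then $w^*$ and $L$ have finite overlap.
\end{lemma}
\begin{proof}
By assumption, $w^m\notin\facts(L)$ for some $m$. Every word in
$\facts(w^*)$ of length at least $(m+1)|w|$ contains $w^m$, and so is not in
$\facts(L)$.
\end{proof}

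\section{FC Inexpressibility}\label{sec:inexp}
All results in this section hold in the presence of regular constraints.

\subsection{The Rectangle Lemma}

\begin{lemma}[Rectangle Lemma]\label{lem:rect}
If $U$ and $V$ have finite overlap, then $S_\varphi$ is a finite union of
rectangles for every $\varphi\in\fcreg$.
\end{lemma}
\begin{proof}
Let $C:=\facts(U)\cap\facts(V)$. Given halves $(u,\alpha)$ and $(v,\beta)$,
we write $x_1:=\alpha(x)$ and $x_2:=\beta(x)$ for each variable $x$. Thus,
index $1$ marks factors of $u$, and index $2$ marks factors of $v$. We use
induction on $\varphi$. Negation and disjunction are covered by closure
under Boolean operations.

\medskip\noindent
\emph{Regular constraints.} Let $\varphi=(x\regin\gamma)$, and take a finite
automaton for $\gamma$. It accepts $x_1x_2$ if and only if there is a state
$r$ such that $x_1$ leads from the initial state to $r$, and $x_2$ leads
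from $r$ to an accepting state. This gives one rectangle for each $r$.

\medskip\noindent
\emph{Concatenation.} Let $\varphi=(x\doteq y\cdot z)$, which states that
\begin{equation}\label{eq:concat}
x_1x_2=y_1y_2z_1z_2.
\end{equation}
We claim that \eqref{eq:concat} holds if and only if, for some $c,d\in C$,
the left and right conditions in some row of the following table hold.
\[
\begin{array}{clll}
\toprule
\text{block} & \text{left condition} & \text{right condition}
  & \text{common value}\\
\midrule
y_1 & y_1=x_1d,\ \ z_1=c\quad & x_2=d\,y_2\,c\,z_2 & x_1\,d\,y_2\,c\,z_2\\
y_2 & x_1=y_1d,\ \ z_1=c & d\,x_2=y_2\,c\,z_2 & y_1\,d\,x_2\\
z_1 & x_1d=y_1\,c\,z_1 & x_2=d\,z_2,\ \ y_2=c\quad & x_1\,d\,z_2\\
z_2 & x_1=y_1\,c\,z_1d & z_2=d\,x_2,\ \ y_2=c & y_1\,c\,z_1\,d\,x_2\\
\bottomrule
\end{array}
\]
If the conditions in a row hold, then both sides of \eqref{eq:concat} equal
the word in the last column.

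Conversely, assume \eqref{eq:concat}. The boundary between $x_1$ and $x_2$
lies in one of the blocks $y_1,y_2,z_1,z_2$, possibly at an end of it.
Take the row of that block. If the block has index $1$, let $d$ be its part
inside $x_2$. If it has index $2$, let $d$ be its part inside $x_1$. In the
first two rows, let $c:=z_1$, which lies inside $x_2$. In the last two rows,
let $c:=y_2$, which lies inside $x_1$. Then the conditions of the row hold.
Each of $c$ and $d$ is a factor both of a word with index $1$ and of a word
with index $2$, so $c,d\in C$.

This proves the claim. Each left condition depends only on $\alpha$, and
each right condition only on $\beta$. Hence, $S_\varphi$ is a union of
$4|C|^2$ rectangles.

\medskip\noindent
\emph{Quantifiers.} Let $\varphi=\exists x\colon\psi$. The factors of $uv$
are exactly the words $x_1x_2$, with $x_1\in\facts(u)$ and
$x_2\in\facts(v)$, such that
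\[
x_1=\varepsilon,\quad\text{or}\quad x_2=\varepsilon,\quad\text{or}\quad
x_1\text{ is a suffix of }u\text{ and }x_2\text{ is a prefix of }v.
\]
This condition defines a union $T$ of three rectangles. By induction, we can
write $T\cap S_\psi=\bigcup_{i=1}^m A_i\times B_i$. A pair of halves is in
$S_\varphi$ if and only if we can turn it into a member of $T\cap S_\psi$ by
choosing new values for $\alpha(x)$ and $\beta(x)$. Therefore,
$S_\varphi=\bigcup_{i=1}^m A_i'\times B_i'$, where $A_i'$ consists of the
left halves that differ from some member of $A_i$ at most in the value of
$x$, and $B_i'$ is obtained from $B_i$ in the same way.
\end{proof}

\subsection{The Swap Lemma}
Two pairs in the same rectangle can exchange their halves. This gives our
criterion for inexpressibility.

\begin{lemma}[Swap Lemma]\label{lem:swap}
Let $u_n,v_n\in\Sigma^*$ for $n\geq1$, and assume that
$U:=\{u_n\mid n\geq1\}$ and $V:=\{v_n\mid n\geq1\}$ have finite overlap.
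\begin{enumerate}
\item Let $\varphi$ be an $\fcreg$-sentence. If
  $u_nv_n\in\mathcal L(\varphi)$ for all $n$, then
  $u_pv_q\in\mathcal L(\varphi)$ for some $p>q$.
\item Let $R\subseteq(\Sigma^*)^{k+1}$ be definable in $\fcreg$, and let
  $\vec s_n\in\facts(u_n)^k$. If $(\vec s_n,v_n)\in R$ for all $n$, then
  $(\vec s_p,v_q)\in R$ for some $p>q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $\alpha_n$ and $\beta_n$ map every variable to
$\varepsilon$. For the second, let $\varphi(\vec x,y)$ define $R$, set
$\alpha_n(\vec x):=\vec s_n$ and $\beta_n(y):=v_n$, and let all other values
be $\varepsilon$. In both parts, $\alpha_p\beta_q$ takes its values in
$\facts(u_pv_q)$ for all $p$ and $q$.

By assumption, $((u_n,\alpha_n),(v_n,\beta_n))\in S_\varphi$ for every $n$.
By Lemma~\ref{lem:rect}, the pairs for two indices $p>q$ lie in the same
rectangle contained in $S_\varphi$. That rectangle also contains
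$((u_p,\alpha_p),(v_q,\beta_q))$. Hence,
$(u_pv_q,\alpha_p\beta_q)\models\varphi$, which is the conclusion in both
parts.
\end{proof}

Unlike the method of~\cite{TF} for regular constraints, the Swap Lemma does
not rely on \emph{bounded} languages, that is, on subsets of some
$w_1^*\cdots w_k^*$.

\begin{example}
Let $L:=\{u\,\ta^{|u|}\mid u\in\{\ta,\tb\}^*\text{ is cube-free}\}$. This
language has a finite intersection with every bounded language, because all
long words of a bounded language have a cube in their first half. By Thue's
theorem, there are cube-free binary words of every
length~\cite[Chapter~2]{Lot}. Let $u_n$ be one of length $6n$, and let
$v_n:=\ta^{6n}$. The common factors have length at most two, and
$u_nv_n\in L$. For $p>q$, the second half of $u_pv_q$ includes the last
three letters of $u_p$, and thus a $\tb$. Hence, $u_pv_q\notin L$, and $L$
is not an $\fcreg$-language.
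\end{example}

\subsection{The Fooling Lemma}
The general tool of~\cite{TF}, stated there for $\fc$, is a special case of
the Swap Lemma. A non-empty word is \emph{primitive} if it is not a power of
a shorter word. The words $st$ and $ts$ are called \emph{conjugate}, and two
primitive words that are not conjugate are \emph{co-primitive}. We use three
textbook facts~\cite[Section~1.3]{Lot}: conjugacy is an equivalence
relation, it preserves primitivity, and every non-empty word is a power of
exactly one primitive word.

\begin{lemma}[Fooling Lemma]
Let $w_1,w_2,w_3\in\Sigma^*$, let $u$ and $v$ be co-primitive, let
$f\colon\mathbb N\to\mathbb N$ be injective, and let $\varphi$ be an
$\fcreg$-sentence. If $\mathcal L(\varphi)$ contains
$w_1u^nw_2v^{f(n)}w_3$ for every $n$, then it contains a word
$w_1u^sw_2v^tw_3$ with $t\neq f(s)$.
\end{lemma}
\begin{proof}
Suppose that $w_1u^*w_2$ and $v^*w_3$ have a common factor of length
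$|w_1|+|u||v|+|w_2w_3|$. Delete its first $|w_1|$ and its last $|w_2w_3|$
letters. What remains has length $|u||v|$, and is a factor of a power of $u$
and of a power of $v$. It is therefore a power of a conjugate of $u$, and a
power of a conjugate of $v$. These conjugates are primitive, and hence
equal, which contradicts co-primitivity.

Thus, Lemma~\ref{lem:swap} applies to $u_n:=w_1u^nw_2$ and
$v_n:=v^{f(n)}w_3$. With the resulting $p>q$, take $s:=p$ and $t:=f(q)$.
\end{proof}

\section{Generalized Core Spanner Inexpressibility}\label{sec:spanners}
A \emph{scattered subword} of $y$ is a word obtained from $y$ by deleting
letters. A \emph{shuffle} of $x$ and $y$ is a word obtained by interleaving
them. A \emph{morphism} is a map $h\colon\Sigma^*\to\Sigma^*$ with
$h(xy)=h(x)h(y)$ for all $x,y$. We call $h$ \emph{trivial} if it is the
identity or maps every word to $\varepsilon$.

\begin{theorem}[cf.~\cite{TF}]\label{thm:main}
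None of the following relations over $\Sigma^*$ is definable in $\fcreg$:
\begin{itemize}
\item $\mathsf{Num}_\ta:=\{(x,y)\mid |x|_\ta=|y|_\ta\}$, for each
  $\ta\in\Sigma$,
\item $\mathsf{Add}:=\{(x,y,z)\mid |z|=|x|+|y|\}$,
\item $\mathsf{Mult}:=\{(x,y,z)\mid |z|=|x|\cdot|y|\}$,
\item $\mathsf{Scatt}:=\{(x,y)\mid x\text{ is a scattered subword of }y\}$,
\item $\mathsf{Perm}:=\{(x,y)\mid x\text{ is a permutation of }y\}$,
\item $\mathsf{Shuff}:=\{(x,y,z)\mid z\text{ is a shuffle of }x
  \text{ and }y\}$,
\item $\mathsf{Rev}:=\{(x,y)\mid x\text{ is the reverse of }y\}$,
\item $\mathsf{Morph}_h:=\{(x,y)\mid y=h(x)\}$, for each non-trivial
  morphism $h$.
\end{itemize}
\end{theorem}
\begin{proof}
For each relation $R$, we give $u_n$, $v_n$ and $\vec s_n$ as in the Swap
Lemma, such that $(\vec s_p,v_q)$ is in $R$ if $p=q$, and is not in $R$ if
$p>q$. By the second part of that lemma, $R$ is then not definable.

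\medskip\noindent
\emph{The first six relations.} Let $u_n:=\ta^n\tb^n$ and
$v_n:=(\ta\tb)^n$. The common factors are $\varepsilon$, $\ta$, $\tb$ and
$\ta\tb$. We use the following tuples.
\[
\begin{array}{ll}
\toprule
R & (\vec s_p,v_q)\\
\midrule
\mathsf{Num}_\ta,\ \mathsf{Scatt}\quad & (\ta^p,\ (\ta\tb)^q)\\
\mathsf{Add},\ \mathsf{Shuff} & (\ta^p,\ \tb^p,\ (\ta\tb)^q)\\
\mathsf{Mult} & (\ta^p,\ \ta\tb,\ (\ta\tb)^q)\\
\mathsf{Perm} & (\ta^p\tb^p,\ (\ta\tb)^q)\\
\bottomrule
\end{array}
\]
For $p=q$, each tuple is in $R$. For $p>q$, the last component has too few
occurrences of $\ta$ in the first row, and is too short in the other rows.

\medskip\noindent
\emph{Reversal.} Let $u_n:=(\mathtt{abaabb})^n$, let $\vec s_n:=(u_n)$, and
let $v_n:=(\mathtt{bbaaba})^n$. Then $u_p$ is the reverse of $v_q$ if and
only if $p=q$. The factor $\mathtt{aabb}$ of $u_1$ occurs in no $v_n$,
because every $\mathtt{aa}$ in $v_n$ is followed by $\mathtt{ba}$. By
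Lemma~\ref{lem:test}, the overlap is finite.

\medskip\noindent
\emph{Morphisms.} It suffices to find a word $w$ such that $h(w)^2$ has a
factor outside $\facts(w^*)$. Indeed, we then have $h(w)\neq\varepsilon$,
and can take $u_n:=w^n$, $\vec s_n:=(u_n)$ and $v_n:=h(w)^n$. The overlap is
finite by Lemma~\ref{lem:test}, and $v_q=h(u_p)$ if and only if $p=q$.

If the image of some letter contains a different letter, let $w$ be the
former letter. Otherwise, $h$ maps each letter to a power of itself. As $h$
is non-trivial, some exponent differs from $0$, and some exponent differs
from $1$. Hence, there are distinct letters $\ta,\tb$ with
$h(\ta\tb)=\ta^i\tb^j$ and $(i,j)\notin\{(0,0),(1,1)\}$. Then $h(\ta\tb)^2$
contains $\ta\ta$ or $\tb\tb$, and we take $w:=\ta\tb$.
\end{proof}

By the equivalence from~\cite{FP} stated in the introduction, generalized
core spanners can select none of these relations.

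We have made two assumptions explicit, and the theorem fails without either.
First, the trivial morphisms are definable, by $y\doteq x\cdot\varepsilon$
and by $y\regin\varepsilon$. The proof in~\cite{TF} treats the morphism with
$h(\ta)=h(\tb)=\tb$, whereas Theorem~\ref{thm:main} covers every morphism
for which the statement is true. Second, we need two letters, as does the
proof in~\cite{TF}. Over one letter, for instance, $\mathsf{Rev}$ is
equality and $\mathsf{Add}$ is concatenation.

\section{Conclusions}
Both the inexpressibility theorem and the Fooling Lemma of~\cite{TF} follow
from one fact: across a cut with finite overlap, each formula is a finite
union of rectangles. We bypass the Pseudo-Congruence Lemma and the Primitive
Power Lemma, and so do not recover their explicit bounds on the number of
rounds.

Since the argument treats $\fc$ and $\fcreg$ alike, it cannot separate them;
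that separation is due to Thompson, Schweikardt, and
Freydenberger~\cite{TSF}. Moreover, the overlap condition cannot be dropped.
The language $\{t\,\tb\,t\mid t\in\Sigma^*\}$ is definable in
$\fc$~\cite{TF}, but violates the conclusion of the Swap Lemma for
$u_n=\ta^n$ and $v_n=\tb\ta^n$. It would be interesting to know which weaker
conditions on the common factors still permit a swap.

\end{document}
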